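\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{no}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{{\rm id}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{Widths of mixed smoothness embeddings\\ in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the Kolmogorov numbers of the embeddings into
$L_\infty(\T^d)$, $d\ge2$, of the Sobolev spaces $W^r_p$, $1<p<2$, and the Besov
spaces $B^r_{p,\theta}$, $1\le p<2$, $1\le\theta\le\infty$, of dominating mixed
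smoothness, for all $r>1/p$. In the Sobolev case the order is
$(m^{-1}\log^{d-1}m)^{r-1/p+1/2}$. Thus the factor $(\log m)^{1/2}$ in Belinsky's
upper bound, which is necessary for $p\ge2$, disappears for $p<2$. In the Besov
case the order is the same as in $L_2$ unless $\theta=2$, where it is larger by
exactly $(\log\log m)^{1/2}$.
\end{abstract}

\section{Introduction}

Zhang and Fang \cite{ZF} computed widths of embeddings of weighted Besov spaces by
a scheme which goes back to \cite{KLSS,Sk}. Wavelets turn the embedding into a sum
of finite-dimensional pieces. Each piece is estimated by Gluskin's theorem. The
pieces are then added in two different operator ideals, one for the low levels and
one for the high levels.

Here we use this scheme for another problem, the uniform approximation of periodic
functions of dominating mixed smoothness. For $1<p<2$ and $r>1/p$ the Kolmogorov
numbers of the Sobolev embedding are known to satisfy
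\begin{equation}\label{known}
\Big(\frac{\log^{d-1}m}{m}\Big)^{r-\frac1p+\frac12}\preceq d_m(W^r_p,L_\infty)
\preceq\Big(\frac{\log^{d-1}m}{m}\Big)^{r-\frac1p+\frac12}(\log m)^{1/2}.
\end{equation}
The left side is the order in $L_2$, see \cite{Te86} and \cite[Section 4.3]{DTU}.
The right side follows by embedding from Belinsky's estimate for $p=2$, see
\cite{TB}. For $p\ge2$ and $r>1/2$ Belinsky's factor $(\log m)^{1/2}$ is necessary.
This is due to Temlyakov for $d=2$, see \cite{Te96}. For $d\ge3$ it was proved very
recently by Bilyk, Neumayer and Ullrich ($p<\infty$) and by Malykhin and Temlyakov
($p=\infty$); we quote both results from \cite{MT}. The order for $p<2$ is asked
for in \cite[Open Problem 4.3]{DTU}. As far as we know, the gap in (\ref{known})
has remained in every dimension $d\ge2$. We close it, and we solve the same problem
for the Nikol'skii--Besov spaces.

Unless something else is said, the parameters satisfy
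\begin{equation}\label{par}
d\ge2,\quad 1\le p<2,\quad 1\le\theta\le\infty\quad{\rm and}\quad
a:=r-\frac1p+\frac12>\frac12 .
\end{equation}

The principal statements are Theorems \ref{sob} and \ref{bes}. The obstacle to the
scheme of \cite{ZF} is that level $\ell$ now consists of about $\ell^{d-1}$ wavelet
blocks, whose errors add up in the uniform norm. We overcome it in Proposition
\ref{fin}. The error of each block is moved onto a small set, in such a way that
the sets of different blocks are $s$-wise independent for a large fixed $s$. The
rare places where many of them overlap are then removed by means of expander
graphs. The lower bound for $\theta=2$ comes from a random Riesz product.

\begin{no}
We put $\N_0=\N\cup\{0\}$, $\N_{-1}=\N_0\cup\{-1\}$, $[n]=\{1,\dots,n\}$ and
$\T=\R/\mathbb{Z}$. We write $A\preceq B$ if $A\le CB$ with a constant depending
only on fixed parameters such as $d,p,\theta,r$, and $A\sim B$ if
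$A\preceq B\preceq A$.

For a normed space $E$, the space $E^N$ with the norm
$(N^{-1}\sum_y\|z_y\|^s)^{1/s}$ is denoted by $L_s^N(E)$. The symbol $\ell_s^N(E)$
refers to the usual norm, without the factor $N^{-1}$. We omit $E$ if $E=\R$.

All spaces are real. Separating real and imaginary parts gives the same orders for
complex spaces.
\end{no}

\begin{definition}
Let $T:X\to Z$ be a bounded linear operator between Banach spaces and $m\in\N$. Its
$m$th Kolmogorov and Gelfand numbers are
$$
d_m(T)=\inf_{\dim V<m}\ \sup_{\|x\|\le1}\dist(Tx,V),\qquad
c_m(T)=\inf_{{\rm codim}\,U<m}\|T|_U\|,
$$
where $V\subset Z$ and $U\subset X$ are closed subspaces. If $T$ is the embedding
of $X$ into $Z$, we write $d_m(X,Z)$ and $c_m(X,Z)$.
\end{definition}

The following facts can be found in \cite[Chapter 11]{Pie}.
\begin{enumerate}
\item[]{\bf(K1)} $\|T\|=d_1(T)\ge d_2(T)\ge\cdots$, and $d_m(T)=0$ if
${\rm rank}\,T<m$.
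\item[]{\bf(K2)} $d_{m+n-1}(S+T)\le d_m(S)+d_n(T)$.
\item[]{\bf(K3)} $d_m(RST)\le\|R\|\,d_m(S)\,\|T\|$.
\item[]{\bf(K4)} $c_m(T)=d_m(T^*)$.
\end{enumerate}

Section 2 describes the spaces and states the theorems. Section 3 contains the
finite-dimensional estimates, followed by the proofs of the theorems. In Section 4
we draw consequences for the Nikol'skii classes and for Gelfand numbers.

\section{Widths of mixed smoothness spaces}

\subsection{Spaces of mixed smoothness}

Fix an even $\chi\in C^\infty(\R)$ which equals $1$ on $[-1,1]$ and vanishes
outside $[-2,2]$. Put $\chi_0=\chi$ and
$\chi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\ge1$. For $j\in\N_0^d$ let
$\Lambda_j$ be the Fourier multiplier on $\T^d$ with symbol
$\prod_i\chi_{j_i}(\xi_i)$. Let $I_r$ be the multiplier with symbol
$\prod_i\max(1,|\xi_i|)^{-r}$. For $k\in\N_{-1}^d$ we set
$|k|=\sum_i\max(k_i,0)$.

\begin{definition}
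Let $r>0$, $1\le p<\infty$ and $1\le\theta\le\infty$. The Sobolev space $W^r_p$ is
$I_r(L_p(\T^d))$ with the norm $\|I_rg\,|\,W^r_p\|=\|g\|_p$. The Besov space
$B^r_{p,\theta}$ consists of all $f\in L_p(\T^d)$ with
$$
\|f\,|\,B^r_{p,\theta}\|=\Big(\sum_{j\in\N_0^d}
\big(2^{r|j|}\|\Lambda_jf\|_p\big)^\theta\Big)^{1/\theta}<\infty .
$$
Here and below such sums are read as suprema if $\theta=\infty$.
\end{definition}

For $1<p<v<\infty$ and $r>1/p$ one has
\begin{equation}\label{emb}
B^r_{p,1}\hookrightarrow W^r_p\hookrightarrow B^{\,r-1/p+1/v}_{v,p}.
\end{equation}
The first embedding follows from the triangle inequality. The second is
Temlyakov's inequality \cite{Te86}, also known as the Jawerth embedding for mixed
smoothness; see \cite[Chapters 2 and 3]{DTU}.

\subsection{Passage to sequence spaces}

Fix an integer $M>r$ and a Daubechies wavelet $\psi\in C^M(\R)$ with $M$ vanishing
moments and support in $[0,L]$, $L\in\N$. The functions $\varphi_{-1,0}=1$ and
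$$
\varphi_{k,u}(x)=2^{k/2}\sum_{z\in\mathbb{Z}}\psi\big(2^k(x+z)-u\big),
\qquad k\in\N_0,\quad 0\le u<2^k,
$$
form an orthonormal basis of $L_2(\T)$, see \cite[Section 9.3]{Da}. Their tensor
products are again denoted by $\varphi_{k,u}$, now with $k\in\N_{-1}^d$. The
$2^{|k|}$ functions with a given $k$ form the \emph{block} $k$. They satisfy
\begin{equation}\label{loc}
\sum_u|\varphi_{k,u}(x)|\preceq2^{|k|/2},\qquad
\|\varphi_{k,u}\|_1\preceq2^{-|k|/2},
\end{equation}
and, whenever $k_i\ge0$,
\begin{equation}\label{supp}
\varphi_{k,u}(x)\ne0\quad\Longrightarrow\quad
x_i\in2^{-k_i}[u_i,u_i+L]\pmod 1 .
\end{equation}
Write $\lambda_k(f)=(\langle f,\varphi_{k,u}\rangle)_u$. The next statement is
standard, see \cite{Vy} for $\R^d$. We recall the argument on the torus.

\begin{prop}\label{wav}
Under the assumptions {\rm(\ref{par})},
$$
\|f\,|\,B^r_{p,\theta}\|\sim\Big(\sum_{k\in\N_{-1}^d}
\big(2^{a|k|}\|\lambda_k(f)\|_{\ell_p}\big)^\theta\Big)^{1/\theta}.
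$$
\end{prop}

\begin{proof}
Let $E_k$ be the orthogonal projection onto block $k$. By (\ref{loc}),
$\|E_kf\|_p\sim2^{|k|(1/2-1/p)}\|\lambda_k(f)\|_{\ell_p}$. In one variable the
Jackson and Bernstein inequalities give $\|E_k\Lambda_j\|\preceq2^{-M(k-j)}$ for
$j\le k$ and $\|\Lambda_jE_k\|\preceq2^{-M(j-k)}$ for $j>k$, on every $L_v$,
$1\le v\le\infty$. By duality and tensorization, both $E_k\Lambda_j$ and
$\Lambda_jE_k$ have norm $\preceq\prod_i2^{-M|k_i-j_i|}$ on $L_p(\T^d)$. Now
$E_k=E_k^2$, and $\Lambda_j$ is the sum of the $\Lambda_{j'}\Lambda_j$ with
$\max_i|j_i-j_i'|\le1$. Since $M>r$, Young's inequality for sequences shows that
$(2^{r|k|}\|E_kf\|_p)_k$ and $(2^{r|j|}\|\Lambda_jf\|_p)_j$ have equivalent
$\ell_\theta$-norms.
\end{proof}

\subsection{Main results}

In all asymptotic statements $m\ge3$.

\begin{theorem}\label{sob}
Let $d\ge2$, $1<p<2$ and $r>1/p$. Then
$$
d_m(W^r_p,L_\infty)\sim\Big(\frac{\log^{d-1}m}{m}\Big)^{r-\frac1p+\frac12}.
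$$
\end{theorem}

\begin{theorem}\label{bes}
Let $d\ge2$, $1\le p<2$, $1\le\theta\le\infty$ and $r>1/p$. Then
$$
d_m(B^r_{p,\theta},L_\infty)\sim
\Big(\frac{\log^{d-1}m}{m}\Big)^{r-\frac1p+\frac12}\times
\begin{cases}
1&{\rm if}\ \theta<2,\\
(\log\log m)^{1/2}&{\rm if}\ \theta=2,\\
(\log m)^{(d-1)(\frac12-\frac1\theta)}&{\rm if}\ \theta>2.
\end{cases}
$$
\end{theorem}

\begin{re}
The proofs are given in Subsection \ref{proofs}. No compact case is left out, since
these embeddings are compact only if $r>1/p$. The approximating subspaces consist
of continuous functions, so $L_\infty$ may be replaced by $C(\T^d)$.
\end{re}

\begin{re}
The lower bounds in Theorem \ref{sob}, and in Theorem \ref{bes} for $\theta\ne2$,
already hold in $L_2$ and are known, see \cite[Section 4.3]{DTU}. The upper bound
for $\theta=1$ can be obtained by applying Kashin's theorem \cite{Ka} to each block
separately. The new statements are the remaining upper bounds and the lower bound
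for $\theta=2$.
\end{re}

\section{Widths of the finite-dimensional pieces}

For $b\ge2$ we put
$$
\omega(b)=\begin{cases}1&{\rm if}\ \theta<2,\\
(\log b)^{1/2}&{\rm if}\ \theta=2,\\
b^{1/2-1/\theta}&{\rm if}\ \theta>2.\end{cases}
$$

\subsection{Kolmogorov numbers of a single level}

We need four lemmata. The first is the estimate
$d_\nu(\ell_2^N,\ell_s^N)\le C_sN^{1/s}\nu^{-1/2}$, $2\le s<\infty$, of Kashin
\cite{Ka} and Gluskin \cite{Gl}, taken with $\nu=\lfloor\gamma N\rfloor+1$.

\begin{lemma}\label{glu}
Let $2\le s<\infty$, $N\in\N$ and $0<\gamma\le1$. There is a subspace
$U\subset\R^N$ with $\dim U\le\gamma N$ such that
$$
\dist_{L_s^N}(x,U)\le C_s(\gamma N)^{-1/2}\|x\|_{\ell_2}\qquad
\text{for all } x\in\R^N .
$$
\end{lemma}

The second is the null space property of expander graphs, due to Berinde, Gilbert,
Indyk, Karloff and Strauss \cite{BGIKS}. We give the proof because we need vector
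values and a polynomial dependence on the parameters.

\begin{lemma}\label{exp}
Let $Y,K,\Delta\in\N$ and $\sigma=K^2/(50\Delta^4Y)$. There is a $K\times Y$ matrix
$A$ with the following property. If $E$ is a normed space and $x\in E^Y$ satisfies
$Ax=0$, then
$$
\sum_{y\in S}\|x_y\|\le\frac{12}{\Delta}\sum_{y=1}^Y\|x_y\|
\qquad\text{for all } S\subset[Y] \text{ with } |S|\le\sigma .
$$
\end{lemma}

\begin{proof}
We may assume $\Delta>12$. From each $y\in[Y]$ draw $\Delta$ edges whose endpoints
are independent and uniform in $[K]$. Let $\Gamma(P)$ be the set of endpoints of
the edges from $P\subset[Y]$. If $|P|=t$ and $|\Gamma(P)|<(\Delta-2)t$, then at
least $2t$ of these edges, exposed one by one, repeat an earlier endpoint. Each
does so with conditional probability at most $\Delta t/K$. For $1\le t\le2\sigma$
the probability that such a set $P$ exists is therefore at most
$$
\binom Yt\binom{\Delta t}{2t}\Big(\frac{\Delta t}K\Big)^{2t}
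\le\Big(\frac{e^3\Delta^4Yt}{4K^2}\Big)^t\le4^{-t}.
$$
So we can fix the edges in such a way that
\begin{equation}\label{expand}
\Delta|P|-|\Gamma(P)|\le2|P|\qquad{\rm whenever}\ |P|\le2\sigma .
\end{equation}
Let $A_{c,y}$ be the number of edges from $y$ to $c$.

Suppose $Ax=0$. After renumbering, the numbers $m_y=\|x_y\|$ are non-increasing,
and it is enough to treat $S=[t]$ with $1\le t\le\sigma$. Order the edges by their
starting points, breaking ties arbitrarily. Call an edge \emph{late} if it ends in
$\Gamma(S)$ and is not the first edge with its endpoint. Let $n_y$ be the number of
late edges from $y$.

By (\ref{expand}), $\sum_{y\le l}n_y\le2l$ for $l\le t$. If $P\cap S=\emptyset$
and $|P|\le t$, then (\ref{expand}) applied to $S\cup P$ gives
$\sum_{y\in P}n_y\le4t$. Hence $\sum_{y\le l}n_y\le6l$ for every $l$, and summation
by parts yields $\sum_yn_ym_y\le6\sum_ym_y$.

Give each edge from $y$ the weight $m_y$. Since $Ax=0$, the weight of the first
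edge at a point of $\Gamma(S)$ is at most the total weight of the late edges at
that point. Every edge from $S$ is either first or late. Thus
$\Delta\sum_{y\in S}m_y\le2\sum_yn_ym_y\le12\sum_ym_y$.
\end{proof}

Using Lemma \ref{exp} at all scales at once gives a Kashin type theorem with values
in an arbitrary normed space. In the scalar case, expanders were combined over
several scales in \cite{GLR}.

\begin{lemma}\label{vec}
Let $s\ge12$, $Y\in\N$, $0<\delta\le1$, and let $E$ be a finite-dimensional normed
space. There is a subspace $U\subset E^Y$ with $\dim U\le\delta Y\dim E$ such that
$$
\dist_{\ell_\infty^Y(E)}(z,U)\le C\delta^{-2/s}\|z\|_{L_s^Y(E)}\qquad
\text{for all } z\in E^Y,
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For each $i\ge1$ with $K_i:=\lfloor\delta2^{-i}Y\rfloor\ge1$ take the matrix $A_i$
of Lemma \ref{exp} with $K=K_i$ and $\Delta=2^i$. The rows of all these matrices
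span a space $U_0\subset\R^Y$ of dimension at most $\delta Y$. Put
$U=U_0\otimes E$. Its annihilator consists of those $x\in\ell_1^Y(E^*)$ for which
all $A_ix$ vanish.

Let such an $x$ have norm one, and put $m(S)=\sum_{y\in S}\|x_y\|$. Then, for every
$i\ge1$,
$$
m(S)\le12\cdot2^{-i}\qquad{\rm if}\quad |S|\le\delta^22^{-6i}Y/200 .
$$
Indeed, if $K_i\ge1$, then $K_i\ge\delta2^{-i-1}Y$ and Lemma \ref{exp} applies. If
$K_i=0$, then $S$ is empty. It follows that $m(S)\le C(\delta^{-2}|S|/Y)^{1/6}$ for
all $S$. If $\|z\|_{L_s^Y(E)}=1$, Chebyshev's inequality gives
\begin{align*}
|\langle x,z\rangle|&\le\int_0^\infty m(\{y:\|z_y\|>t\})\,dt\\
&\le\int_0^\infty\min\big(1,C(\delta^{-2}t^{-s})^{1/6}\big)\,dt
\le(1+C)\,\delta^{-2/s}.
\end{align*}
By the Hahn--Banach theorem, the distance from $z$ to $U$ is the supremum of the
left side over all such $x$.
\end{proof}

As in \cite{ZF}, the levels will be added in the ideal quasi-norms
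$$
{\cal L}_\beta(T)=\sup_{\nu\ge1}\nu^\beta d_\nu(T),\qquad\beta>0 .
$$

\begin{lemma}\label{ideal}
Let $T=\sum_jT_j$ converge in the operator norm and let $\rho=1/(1+\beta)$. Then
${\cal L}_\beta(T)^\rho\le\sum_j{\cal L}_\beta(T_j)^\rho$.
\end{lemma}

\begin{proof}
We may assume that the numbers $l_j={\cal L}_\beta(T_j)$ are positive and that
$\sum_jl_j^\rho=1$. Put $\nu_j=\lceil\nu l_j^\rho\rceil$. Then
$\sum_j(\nu_j-1)<\nu$, so (K1) and (K2) give
$d_\nu(T)\le\sum_jl_j\nu_j^{-\beta}\le\nu^{-\beta}\sum_jl_j^{1-\beta\rho}
=\nu^{-\beta}$.
\end{proof}

We come to the central estimate. In the application, $k$ will label the blocks of
one level, $y$ a slab of the torus, and $w$ the wavelets of a block within a slab.

\begin{prop}\label{fin}
Let $b\ge2$, $W\ge1$ and $s\ge24$ be integers. Put
\begin{equation}\label{J}
J=\Big\lceil\Big(1+\frac4{2-p}\Big)\log_2b\Big\rceil,\qquad Y=2^{Js},\qquad D=YW .
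\end{equation}
For $x=(x_{k,y,w})$ with $k\in[b]$, $y\in[Y]$, $w\in[W]$, write
$x_k=(x_{k,y,w})_{y,w}$ and
$$
\|x\|_X=\Big(\sum_k\|x_k\|_{\ell_p}^\theta\Big)^{1/\theta},\qquad
\|x\|_Z=\max_y\sum_k\max_w|x_{k,y,w}| .
$$
Then, with a constant depending only on $p$, $\theta$ and $s$,
$$
d_\nu(X,Z)\le C\,\omega(b)\,D^{-1/2}\Big(\frac{bD}\nu\Big)^{\frac12+\frac6s},
\qquad1\le\nu\le bD .
$$
\end{prop}

\begin{proof}
Put $\delta=\nu/(5bD)$. We construct four subspaces $V_1,\dots,V_4$, independent of
$x$, each of dimension at most $\delta bD$. Their sum has dimension less than
$\nu$.

\medskip\noindent
{\tt Step 1}.\quad Independent partitions. Let $\mathbb F$ be the field with $2^J$
elements, and choose distinct $\alpha_1,\dots,\alpha_b\in\mathbb F$. Identify $[Y]$
with the set of polynomials over $\mathbb F$ of degree less than $s$, and give it
the uniform probability. By Lagrange interpolation the variables $y(\alpha_k)$ are
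uniform on $\mathbb F$, and any family of at most $s$ of them is independent. This
construction is due to Joffe \cite{Jo}.

Number the elements of $\mathbb F$ in any way, so that $\mathbb F$ is divided into
$2^j$ dyadic intervals $I$ of generation $j=j(I)$, for $0\le j\le J$. The
\emph{class}
$$
C(k,I)=\{(k,y,w):\ y(\alpha_k)\in I,\ w\in[W]\}
$$
has $2^{-j(I)}D$ elements.

\medskip\noindent
{\tt Step 2}.\quad A stopping time. Define thresholds $t_0,\dots,t_J$ by
$$
t_j=\begin{cases}
2^{-2j/v},\quad v=\max(p,\theta),&{\rm if}\ \theta\le2,\\[1mm]
b^{-2/\theta}\min\big\{(b2^{-j})^{2/p},(b2^{-j})^{2/v}\big\},\quad
v=\min(\theta,3),&{\rm if}\ \theta>2 .
\end{cases}
$$
In both cases
\begin{equation}\label{thr}
t_0\ge1,\qquad t_{j-1}\le4t_j,\qquad t_J\le b2^{-J},\qquad
H^2:=\sum_{j=0}^J2^jt_j\preceq\omega(b)^2 .
\end{equation}
For the last relation, note that the sum is a convergent geometric series if
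$\theta<2$, and equals $J+1$ if $\theta=2$. If $\theta>2$, then $p<2<v$ and
$$
H^2=b^{1-2/\theta}\sum_j\min\big\{(b2^{-j})^{2/p-1},(b2^{-j})^{2/v-1}\big\}
\preceq b^{1-2/\theta}.
$$

Let $\|x\|_X\le1$, and let $e(k,I)$ be the $\ell_2$-norm of $x$ on $C(k,I)$. As in
the Calder\'on--Zygmund decomposition, let ${\cal I}_k$ be the family of maximal
dyadic intervals with $e(k,I)^2>t_{j(I)}$. These intervals are disjoint. None of
them is $\mathbb F$, because $e(k,\mathbb F)\le1\le t_0$. Comparison with the
parent interval gives
\begin{equation}\label{stop}
t_{j(I)}<e(k,I)^2\le4t_{j(I)},\qquad I\in{\cal I}_k .
\end{equation}
Let $G_k$ be the set of all $y$ such that $y(\alpha_k)$ lies in an interval of
${\cal I}_k$. Its probability is $\pi_k=\sum_{I\in{\cal I}_k}2^{-j(I)}$. We claim
that
\begin{equation}\label{meas}
\sum_k\pi_k\le2 .
\end{equation}
Since $p<2$, we have $\sum_{I\in{\cal I}_k}e(k,I)^\eta\le\|x_k\|_{\ell_p}^\eta$ for
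every $\eta\ge p$. If $\theta\le2$, then $2^{-j(I)}\le e(k,I)^v$ by (\ref{stop}),
and $\sum_k\|x_k\|_{\ell_p}^v\le1$. If $\theta>2$, then (\ref{stop}) gives
$$
b\,2^{-j(I)}\le\big(b^{1/\theta}e(k,I)\big)^p+\big(b^{1/\theta}e(k,I)\big)^v,
$$
and $\sum_k\|x_k\|_{\ell_p}^\eta\le b^{1-\eta/\theta}$ for $\eta\in\{p,v\}$ by
H\"older's inequality. In either case (\ref{meas}) follows.

Write $x=x'+x''$, where $x'$ is the restriction of $x$ to the union of the classes
$C(k,I)$, $I\in{\cal I}_k$. Any other coordinate lies in a class of generation $J$
with $e(k,I)^2\le t_J$. By (\ref{thr}) and (\ref{J}), therefore,
\begin{equation}\label{rest}
\|x''_k\|_{\ell_2}^2\le\|x_k''\|_{\ell_\infty}^{2-p}\|x_k\|_{\ell_p}^p
\le(b2^{-J})^{(2-p)/2}\le b^{-2}.
\end{equation}

\medskip\noindent
{\tt Step 3}.\quad Approximation in an integral norm. Put $E=\ell_1^b(L_s^W)$, and
regard all vectors as $E$-valued functions of $y$.

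Let $\gamma_j=\delta2^jt_j/H^2$, so that $\sum_j\gamma_j=\delta$. On every class
$C(k,I)$, whether or not it was selected in Step 2, take the subspace of Lemma
\ref{glu} with $\gamma=\gamma_{j(I)}$. The sum $V_1$ of these subspaces has
dimension at most $b\sum_j2^j\gamma_j2^{-j}D=\delta bD$.

We approximate $x'$ on each selected class separately. This gives $z'\in x'+V_1$,
supported on the selected classes. By (\ref{stop}), its normalized $L_s$-norm on a
selected class of generation $j$ is at most
$$
C_s(\gamma_j2^{-j}D)^{-1/2}(4t_j)^{1/2}=2C_sH(\delta D)^{-1/2}=:h .
$$
Put $\xi_k(y)=\|(z'_{k,y,w})_w\|_{L_s^W}$. Then $\xi_k$ vanishes outside $G_k$, and
$\E\,\xi_k^s\le\pi_kh^s$.

Let $n(y)$ be the number of sets $G_k$ which contain $y$. Expand $n^s$, and group
the terms according to which indices coincide. Step 1 and (\ref{meas}) give
$\E\,n^s\le(2s)^s$. Since $\sum_k\xi_k\le n\,(\sum_k\xi_k^s)^{1/s}$, H\"older's
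inequality yields
$$
\|z'\|_{L^Y_{s/2}(E)}\le(\E\,n^s)^{1/s}\Big(\sum_k\E\,\xi_k^s\Big)^{1/s}\le4sh .
$$

For $x''$ we apply Lemma \ref{glu} to each whole block, with $N=D$ and
$\gamma=\delta$. Let $V_2$ be the sum of these $b$ subspaces. By (\ref{rest}) there
is $z''\in x''+V_2$ with
$$
\|z''\|_{L^Y_{s/2}(E)}\le\sum_k\|z''_k\|_{L_s^D}\le C_s(\delta D)^{-1/2}.
$$
Hence $z=z'+z''\in x+V_1+V_2$ satisfies
\begin{equation}\label{int}
\|z\|_{L^Y_{s/2}(E)}\preceq\omega(b)(\delta D)^{-1/2}.
\end{equation}

\medskip\noindent
{\tt Step 4}.\quad From integral norms to maxima. Let $V_3$ be the subspace of
Lemma \ref{vec} for the space $E$ and the exponent $s/2\ge12$. There is
$\tilde z\in z+V_3$ with
$$
\max_y\sum_k\|(\tilde z_{k,y,w})_w\|_{L_s^W}
\preceq\delta^{-4/s}\|z\|_{L^Y_{s/2}(E)} .
$$
Finally, for each pair $(k,y)$ apply the scalar case of Lemma \ref{vec} in the
variable $w$, and let $V_4$ be the sum of these $bY$ subspaces. This replaces
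$L_s^W$ by $\ell_\infty^W$ at the price of a factor $C\delta^{-2/s}$. Together with
(\ref{int}) we obtain
$$
\dist_Z(x,V_1+V_2+V_3+V_4)\preceq\omega(b)\,D^{-1/2}\delta^{-1/2-6/s}.\qedhere
$$
\end{proof}

The matching lower estimate is proved on the torus. Riesz products were used for
lower bounds of this kind by Temlyakov \cite{Te96}. The product below is random,
depends on the approximating subspace, and need not be positive.

\begin{prop}\label{low}
Let $n$ be large, let $b$ be the number of $k\in\N_0^d$ with $|k|=n$, and let $F$
be the span of these blocks, so that $N:=\dim F=2^nb$. For $f\in F$ put
$\|f\|_*=(\sum_k\|\lambda_k(f)\|_{\ell_p}^\theta)^{1/\theta}$. Then every subspace
$V\subset L_\infty(\T^d)$ with $\dim V\le N/2$ satisfies
$$
A:=\sup\{\dist_{L_\infty}(f,V):\ f\in F,\ \|f\|_*\le1\}\succeq\omega(b).
$$
\end{prop}

\begin{proof}
We write $\varphi_R$, $R=(k,u)$, for the $N$ wavelets in $F$. Let $P$ be the
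orthogonal projection of $L_2$ onto $V$.

\medskip\noindent
{\tt Step 1}.\quad The case $\theta\ne2$. Since $\sum_R\|P\varphi_R\|_2^2\le N/2$,
some $\varphi_R$ has $L_2$-distance at least $2^{-1/2}$ from $V$. This settles
$\theta<2$. Next let $f$ be a sum of $b$ wavelets with independent random signs,
one wavelet being chosen uniformly from each block. Then $\|f\|_*=b^{1/\theta}$ and
$\E\|f-Pf\|_2^2\ge b-2^{-n}N/2=b/2$. This settles $\theta>2$. From now on
$\theta=2$.

\medskip\noindent
{\tt Step 2}.\quad A kernel estimate. Put
$\kappa(x,y)=N^{-1}\sum_R\varphi_R(x)\varphi_R(y)$. By (\ref{loc}) there is a
constant $C_0\ge1$ with $|\kappa|\le C_0$. By (\ref{loc}) and (\ref{supp}), block
$k$ contributes at most $C/b$ to $|\kappa(x,y)|$, and contributes nothing unless
$\dist(x_i,y_i)\le L2^{-k_i}$ for all $i$. If $k^1,\dots,k^4$ are blocks of $F$,
their coordinatewise maximum $k^*$ satisfies
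$$
|k^*|\ge n+\tfrac12\max_l\|k^l-k^1\|_{\ell_1}
\ge n+\tfrac16\sum_{l=2}^4\|k^l-k^1\|_{\ell_1}.
$$
Consequently
\begin{equation}\label{ker}
\iint\kappa^4\,dx\,dy\preceq b^{-4}\sum_{k^1,\dots,k^4}2^{-|k^*|}
\preceq b^{-3}2^{-n}=\frac1{b^2N}.
\end{equation}

\medskip\noindent
{\tt Step 3}.\quad Products are almost orthogonal to $V$. Let $V_0$ be the image of
$V$ under the orthogonal projection onto $F$. Let $P_0$ be the orthogonal
projection onto $V_0$, and put $v_R=P_0\varphi_R$. The function $\varphi_R-v_R$
lies in $F$ and is orthogonal to $V_0$, so it is orthogonal to $V$.

For every linear map $T$ from $F$ to a Hilbert space,
\begin{equation}\label{hs}
\sum_R\|Tv_R\|^2\le\sum_R\|T\varphi_R\|^2,
\end{equation}
because composition with $P_0$ does not increase the Hilbert--Schmidt norm. Let
$R_1,R_2,\dots$ be independent and uniform. Taking a point evaluation for $T$, we
get
\begin{equation}\label{chr}
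\E\,v_{R_1}(x)^2\le\kappa(x,x)\le C_0\qquad\text{for all } x .
\end{equation}
Now let $j\ge2$, and apply (\ref{hs}) to one factor at a time. The kernel $P(x,y)$
of $P$ has $L_2$-norm $(\dim V)^{1/2}\le N^{1/2}$. Hence, by (\ref{ker}),
\begin{equation}\label{prod}
\begin{split}
\E\|P(v_{R_1}\cdots v_{R_j})\|_2^2
&\le\E\|P(\varphi_{R_1}\cdots\varphi_{R_j})\|_2^2
=\iint P(x,y)\kappa(x,y)^j\,dx\,dy\\
&\le N^{1/2}C_0^{j-2}\Big(\iint\kappa^4\,dx\,dy\Big)^{1/2}\le C\,C_0^j/b .
\end{split}
\end{equation}

\medskip\noindent
{\tt Step 4}.\quad The test function. Put $t=\lfloor b^{1/4}\rfloor$,
$c_i=(C_0i)^{-1/2}$ for $i\in[t]$, and $\tau=\sum_ic_i^2$. Then $\tau\sim\log b$
and $e^{C_0\tau}\le et$. With further independent random signs $\varepsilon_i$
define
$$
f=\sum_{i=1}^tc_i\varepsilon_i\varphi_{R_i},\qquad
g=\sum_{i=1}^tc_i\varepsilon_iv_{R_i},\qquad
\Pi=\prod_{i=1}^t(1+c_i\varepsilon_iv_{R_i}),
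$$
and put $h=\Pi-1-g$. The function
$$
\mu=(f-g)-(h-Ph)=f+1-\Pi+Ph
$$
is orthogonal to $V$. Every term of $h$ contains at least two different signs, so
$\E\langle f,h-Ph\rangle=0$. Thus
\begin{equation}\label{pair}
\E\langle f,\mu\rangle=\E\langle f,f-g\rangle
=\tau\Big(1-\frac{\dim V_0}N\Big)\ge\frac\tau2 .
\end{equation}

We estimate the parts of $\mu$. By (\ref{loc}),
$\|f\|_1\preceq t2^{-n/2}\preceq1$. By (\ref{prod}) and the orthogonality of
different products of signs,
$$
\E\|Ph\|_2^2\preceq\frac1b\sum_{j\ge2}\frac{(C_0\tau)^j}{j!}\le\frac{et}b\preceq1 .
$$
For real $z$, the mean of $|1+z|$ and $|1-z|$ is $1+(|z|-1)_+$. Moreover, for
$z\ge0$,
$$
\sum_{i\ge1}\big(zi^{-1/2}-1\big)_+\le\int_0^{z^2}\big(zu^{-1/2}-1\big)\,du=z^2 .
$$
The factors of $\Pi(x)$ are independent and the $R_i$ have the same distribution.
So (\ref{chr}) gives, for every $x$,
$$
\E|\Pi(x)|\le\exp\Big(\E\sum_{i=1}^t\big(c_i|v_{R_1}(x)|-1\big)_+\Big)
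\le\exp\big(C_0^{-1}\E\,v_{R_1}(x)^2\big)\le e .
$$
Also $\E\,\Pi(x)^2\le e^{C_0\tau}\le et$. Altogether,
\begin{equation}\label{mu}
\E\|\mu\|_1\preceq1,\qquad\E\|\mu\|_1^2\preceq t .
\end{equation}

\medskip\noindent
{\tt Step 5}.\quad Conclusion. If $R_1,\dots,R_t$ lie in different blocks, then
$\|f\|_*=\tau^{1/2}$. The opposite event has probability at most $t^2/b$, and in
any case $\|f\|_*\le\sum_ic_i\le2t^{1/2}$. Since $\mu$ is orthogonal to $V$, we
have $\langle f,\mu\rangle\le A\|f\|_*\|\mu\|_1$. Now (\ref{pair}), (\ref{mu}) and
the Cauchy--Schwarz inequality give
$$
\frac\tau2\le A\,\E\big(\|f\|_*\|\mu\|_1\big)
\preceq A\big(\tau^{1/2}+t^2b^{-1/2}\big)\le A(\tau^{1/2}+1).
$$
Hence $A\succeq\tau^{1/2}\sim(\log b)^{1/2}$.
\end{proof}

\subsection{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{bes}]
{\tt Step 1}.\quad Decomposition. Let $b_\ell$ be the number of $k\in\N_{-1}^d$
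with $|k|=\ell$, and put $N_\ell=2^\ell b_\ell$. Then $b_\ell\ge2$ and
$b_\ell\sim(\ell+1)^{d-1}$. Divide these $k$ into sets ${\cal K}_{\ell,i}$,
$i\in[d]$, according to the first index $i$ at which $k_i$ is maximal. Define
$$
T_{\ell,i}=\sum_{k\in{\cal K}_{\ell,i}}E_k:\ B^r_{p,\theta}\to L_\infty .
$$
By Proposition \ref{wav} and (\ref{loc}),
$\|T_{\ell,i}\|\preceq b_\ell2^{-(a-1/2)\ell}$. Hence
$\id=\sum_{\ell,i}T_{\ell,i}$ in the operator norm.

\medskip\noindent
{\tt Step 2}.\quad One piece. Fix an integer $s\ge24$ with
$\beta_0:=\frac12+\frac6s<a$. Define $J$ and $Y$ by (\ref{J}) with $b=b_\ell$.
Since $J\preceq\log(\ell+2)$, we have $Js\le\ell/d$ for all large $\ell$. For such
$\ell$, every $k\in{\cal K}_{\ell,i}$ satisfies $k_i\ge Js$.

Assign to the wavelet $\varphi_{k,u}$ the slab number
$y=1+\lfloor2^{-k_i}u_iY\rfloor\in[Y]$. Each block has $W=2^\ell/Y$ wavelets with a
given $y$, and we label them by $w\in[W]$. After adding zero blocks, the
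coefficients of $T_{\ell,i}f$ form a vector $x$ as in Proposition \ref{fin}, with
$D=2^\ell$. Proposition \ref{wav} gives
$$
\|x\|_X\preceq2^{-a\ell}\|f\,|\,B^r_{p,\theta}\| .
$$
By (\ref{supp}), a wavelet with slab number $y$ vanishes unless the $i$th
coordinate lies in $Y^{-1}[y-1,y+L]$ modulo $1$. So at most $L+2$ slab numbers
contribute at any point of $\T^d$. With (\ref{loc}) this shows that, for arbitrary
coefficients $z$,
$$
\Big\|\sum_{k\in{\cal K}_{\ell,i}}\sum_uz_{k,u}\varphi_{k,u}\Big\|_\infty
\preceq2^{\ell/2}\|z\|_Z .
$$
Thus $T_{\ell,i}$ factors through $\id:X\to Z$. By (K3) and Proposition \ref{fin},
$$
d_\nu(T_{\ell,i})\preceq2^{-a\ell}\omega(b_\ell)(N_\ell/\nu)^{\beta_0},
\qquad1\le\nu\le N_\ell .
$$
Since ${\rm rank}\,T_{\ell,i}\le N_\ell$, it follows that
\begin{equation}\label{piece}
{\cal L}_\beta(T_{\ell,i})\preceq2^{-a\ell}\omega(b_\ell)N_\ell^{\beta}
\qquad\text{for each fixed }\beta\ge\beta_0 .
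\end{equation}
With a larger constant this also covers the finitely many small $\ell$.

\medskip\noindent
{\tt Step 3}.\quad The upper bound. Write $\id=T'+T''$, where $T'$ collects the
pieces with $\ell\le n$. The right side of (\ref{piece}) equals
$2^{(\beta-a)\ell}\omega(b_\ell)b_\ell^\beta$. It grows geometrically for
$\beta=a+1$ and decays geometrically for $\beta=\beta_0$. Lemma \ref{ideal}
therefore gives
$$
{\cal L}_{a+1}(T')\preceq2^{-an}\omega(b_n)N_n^{a+1},\qquad
{\cal L}_{\beta_0}(T'')\preceq2^{-an}\omega(b_n)N_n^{\beta_0}.
$$
By (K2),
$$
d_{2N_n}(\id)\le d_{N_n}(T')+d_{N_n}(T'')\preceq2^{-an}\omega(b_n).
$$
For large $m$ take the largest $n$ with $2N_n\le m$. Then $2^n\sim m/\log^{d-1}m$
and $b_n\sim\log^{d-1}m$, and the upper bound follows from (K1).

\medskip\noindent
{\tt Step 4}.\quad The lower bound. For large $m$ take the least $n$ such that the
number $N$ in Proposition \ref{low} is at least $2m$. Again
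$2^n\sim m/\log^{d-1}m$ and $b\sim\log^{d-1}m$. On $F$ we have
$\|f\,|\,B^r_{p,\theta}\|\sim2^{an}\|f\|_*$. Hence
$d_m(\id)\succeq2^{-an}\omega(b)$. Small values of $m$ are covered by (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Choose $v$ with $p<v<2$ in (\ref{emb}). Both Besov spaces there have the same value
of $a$, namely $r-1/p+1/2$, and their fine indices $1$ and $p$ are less than $2$.
By Theorem \ref{bes}, the Kolmogorov numbers of both embeddings into $L_\infty$
have the order $(m^{-1}\log^{d-1}m)^a$. The assertion follows from (K3).
\end{proof}

\section{Widths for two classical settings}

\subsection{Bounded mixed differences}

The Nikol'skii space is $H^r_p=B^r_{p,\infty}$. For it Theorem \ref{bes} reads as
follows.

\begin{theorem}
Let $d\ge2$, $1\le p<2$ and $r>1/p$. Then
$$
d_m(H^r_p,L_\infty)\sim m^{-r+\frac1p-\frac12}(\log m)^{(d-1)(r-\frac1p+1)} .
$$
\end{theorem}

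\subsection{Gelfand numbers}

\begin{theorem}
Let $d\ge2$, $2<q<\infty$ and $r>1-1/q$. Then
$$
c_m(W^r_1,L_q)\sim\Big(\frac{\log^{d-1}m}m\Big)^{r-\frac12+\frac1q}.
$$
\end{theorem}

\begin{proof}
Let $1/p+1/q=1$, so that $1<p<2$ and $r>1/p$. The symbol of $I_r$ is real and even,
so the adjoint of $I_r:L_1\to L_q$ is $I_r:L_p\to L_\infty$. By the definition of
the Sobolev norms and (K4), $c_m(W^r_1,L_q)=d_m(W^r_p,L_\infty)$. Now apply Theorem
\ref{sob}.
\end{proof}

\begin{re}
We end with two questions. The assumption $p<2$ enters decisively in
{\rm(\ref{rest})}. By the results for $p=2$ quoted in the introduction, the
constant in the upper bound of Theorem \ref{sob} cannot stay bounded as $p\to2$ with
$r$ fixed. How fast does it grow? Secondly, our subspaces rest on the probabilistic
Lemmata \ref{glu} and \ref{exp}. We do not know explicit subspaces of the same
quality.
\end{re}

\end{document}
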